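\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathcal G}
\newcommand{\Ss}{\mathcal S}
\newcommand{\um}{\mathcal U_{\mathcal M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Optimal radii for short curves in homogeneous manifolds of finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\N\subset\M$ be finite von Neumann algebras, and give $\OO=\um/\mathcal U_\N$ the quotient Finsler metric of the $p$-norm of a trace, $1<p<\infty$. We show that every tangent vector has a bounded minimal lifting $z$. For $p\ge\pi/2$, the curve $e^{tz}\cdot x$, $0\le t\le1$, has minimal length among all curves with its endpoints whenever the operator norm of $z$ is at most $\pi/2$. Both the radius and the range of exponents are optimal. For the remaining exponents the radius $\pi/6$ works. We also solve the fixed endpoints problem, with uniqueness, in a uniform ball around $x$. For $p=2$ this ball has the optimal radius $\pi/2$, which is valid for no other exponent. Generic points can be joined to $x$ by a short curve, but the Hopf--Rinow theorem fails in general.
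\end{abstract}

\section{Introduction}

This paper deals with curves of minimal length in a homogeneous space $\OO=\um\cdot x$ of the unitary group of a finite von Neumann algebra $\M$, when tangent vectors are measured with the quotient of the $p$-norm of a trace. The natural candidates are the curves $\delta_z(t)=e^{tz}\cdot x$, where $z$ is a \textit{minimal lifting}: $\|z\|_p\le\|z-y\|_p$ for all $y$ in the isotropy algebra. The difficulty is that a curve of small $p$-length can travel far in the uniform norm, so it cannot be confined to a chart.

Andruchow, Chiumiento and Larotonda \cite[Theorem 5.2]{acl} obtained a partial result. They assume that $p$ is even, that the isotropy group is exponential (and geodesically convex), that the metric projection $Q$ onto its Lie algebra is bounded for the uniform norm, and that $\|z\|<\pi/3$. They conclude that $\delta_z$ is minimal among curves of small uniform length. Their result for fixed endpoints \cite[Theorem 5.5]{acl} concerns curves inside a set which is not known to be open. They leave open whether $Q$ is bounded when the isotropy group is the unitary group of a von Neumann subalgebra. Particular cases are in \cite{chi2}, and related results for $p=2$ in \cite{al,chi1}.

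We treat unitary groups of arbitrary subalgebras, a class which covers the concrete spaces of \cite[Section 5.1]{acl}, and we remove the other hypotheses. The projection $Q$ is always bounded (Theorem \ref{Q}). \textit{If $p\ge\pi/2$ and $z$ is a minimal lifting with $\|z\|\le\pi/2$, then $\delta_z$ is minimal among all curves} (Theorem \ref{ivp}). This is false for every larger radius and for every $p<\pi/2$, although the radius $\pi/6$ works for all $p$. For general exponential groups, the restriction on the competing curves cannot be dropped (Section \ref{exgen}).

Next we fix the endpoints (Theorem \ref{bvp}). \textit{If $p=2$, every point $e^w\cdot x$ with $\|w\|<\pi/2$ is joined to $x$ by exactly one short curve.} For any larger radius even existence can fail. For $p\ne2$ the statement is false with radius $\pi/2$ and true with an explicit smaller one. We do not determine the best radius in the first problem for $p<\pi/2$, nor in the second for $p\ne2$.

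The model for Theorem \ref{ivp} is the theorem of Dur\'an, Mata-Lorenzo and Recht \cite{dmr} for the quotient of the operator norm. For Schatten norms with $p$ even, minimality was proved in \cite{alr} when the Schatten norm of $z$ is less than $\pi/4$. Recently Larotonda \cite{lar} treated $U(n)/U(\mathcal A)$ with any unitarily invariant norm which equals $1$ on rank one projections, when that norm of $z$ is less than $\pi/2$. For the $p$-norm of the normalized trace his condition reads $\|z\|_p<\frac\pi2n^{-1/p}$, which implies $\|z\|<\pi/2$ and degenerates as $n\to\infty$. Thus for these norms, $p\ge\pi/2$, Theorem \ref{ivp} is stronger already for matrices. The arguments of \cite{acl,alr,lar} use convexity of the distance along geodesics, which is limited to uniform balls of radius $\pi/2$ (see Miglioli \cite{mig}). We use instead an inequality valid on the whole unitary group (Theorem \ref{support}).

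Section \ref{s2} fixes the notation. Section \ref{s3} contains the inequalities in $\um$. In Section \ref{s4} we relate short curves to nearest points, prove their generic existence, and bound $Q$. Section \ref{s5} contains the two minimality theorems, followed by the examples which show their sharpness.

\section{Definitions and background}\label{s2}

Let $\tau$ be a faithful normal trace on $\M$ with $\tau(1)=1$. We write $\|a\|_p=\tau(|a|^p)^{1/p}$, and $\|a\|$ for the uniform norm. The subscripts $h$ and $sh$ indicate hermitian and skew-hermitian parts. Unless otherwise stated, $1<p<\infty$, and
$$
\psi(t)=\sgn(t)|t|^{p-1},\qquad c_p=\max\{2,p\}.
$$
Recall that $L^p(\M)$ is uniformly convex, that closed uniform balls of $\M$ are complete for the $p$-norm, and that $\frac d{dt}\|a+tb\|_p^p\,|_{t=0}=p\,\tau(\psi(a)b)$ for $a,b\in\M_h$.

For $u\in\um$, the operator $\arg u\in\M_h$ is defined by the Borel functional calculus, with arguments in $(-\pi,\pi]$. Periodic functions have period $2\pi$. We denote by $d_p$ the bi-invariant rectifiable distance of the $p$-norm in $\um$.

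Let $\OO=\um\cdot x$ be a smooth homogeneous space whose isotropy group $G$ is closed in the $p$-norm, and let $\g$ be the Lie algebra of $G$.

\begin{defi}
Let $\N\subset\M$ be a weakly closed $*$-subalgebra, whose unit $q$ may differ from $1$. We write $\OO_\N$ for the homogeneous space with isotropy group $G=\{g\in\um:g-1\in\N\}$.
\end{defi}

In this case $\g=\N_{sh}$, and $k(\arg g)\in\N$ for $g\in G$ and any bounded Borel function $k$ with $k(0)=0$. The trace-orthogonal projection $E:\M\to\N$ is a completely positive $(\N+\mathbb C1)$-bimodule map with $E(1)=q$.

\subsection{Quotient metrics}

The norm of a vector of $T_x\OO=\M_{sh}/\g$ with lifting $z$ is $\|z-Q(z)\|_p$, where $Q(z)$ is the best approximant of $z$ in the $L^p$-closure of $\g$. The action transports this norm to all of $\OO$. By \cite[Theorem 4.11]{acl}, the resulting rectifiable distance $d$ is complete and
\begin{equation}\label{quot}
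d(u\cdot x,v\cdot x)=\inf_{g\in G}d_p(u,vg).
\end{equation}
An element $z=ia\in\M_{sh}$ is a minimal lifting if $Q(z)=0$, or equivalently if
\begin{equation}\label{orth}
\tau(\psi(a)y)=0\quad\text{for all }y\in\g.
\end{equation}
A curve $\gamma:[0,1]\to\OO$ is \textit{short} if $d(\gamma(s),\gamma(t))=|s-t|\,d(\gamma(0),\gamma(1))$ for all $s,t$. No smoothness is required, and any piecewise smooth curve of minimal length is short once parametrized proportionally to arc length. The curve $\delta_z(t)=e^{tz}\cdot x$, $t\in[0,1]$, has constant speed $\|z-Q(z)\|_p$.

\section{Metric structure of $\um$}\label{s3}

We begin with some standard facts, in the form that we need.

\begin{lem}\label{der}
Let $w_t\in\um$ be Lipschitz for the $2$-norm, with $\dot w_t=iw_tb_t$ almost everywhere, where the $b_t\in\M_h$ are uniformly bounded. If $F$ is periodic and $C^1$, then
$$
\tau(F(\arg w_{t_1}))-\tau(F(\arg w_{t_0}))=\int_{t_0}^{t_1}\tau(F'(\arg w_t)b_t)\,dt.
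$$
\end{lem}
\begin{proof}
For $F(\phi)=e^{in\phi}$ this is the identity $\frac d{dt}\tau(w_t^n)=in\,\tau(w_t^nb_t)$. Trigonometric polynomials are dense for the $C^1$ norm.
\end{proof}

\begin{lem}\label{dist}
For $u,v\in\um$ and $z,z'\in\M_{sh}$,
$$
d_p(u,v)=\|\arg(u^*v)\|_p,\qquad d_p(e^z,e^{z'})\le\|z-z'\|_p.
$$
In particular $\frac2\pi d_p(u,v)\le\|u-v\|_p\le d_p(u,v)$ and $\|\arg(uv)\|\le\|\arg u\|+\|\arg v\|$.
\end{lem}
\begin{proof}
Let $k>0$ be periodic and $C^1$ with $|k'|\le1$. Along a smooth curve, Lemma \ref{der} for $F=k^p$ and H\"older's inequality give $\frac d{dt}\|k(\arg w_t)\|_p\le\|\dot w_t\|_p$. Letting $k(\phi)\to|\phi|$ uniformly on $[-\pi,\pi]$ we get $d_p(1,u)\ge\|\arg u\|_p$, and the curve $e^{it\arg u}$ gives equality. The second formula holds because the differential $b\mapsto\int_0^1e^{(1-t)z}be^{tz}dt$ of the exponential is contractive. The last assertion is the triangle inequality as $p\to\infty$.
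\end{proof}

\begin{rem}\label{joint}
We shall use the joint distribution of $a,b\in\M_h$, as in Connes \cite{connes}. Left multiplication by $a$ and right multiplication by $b$ commute on $L^2(\M)$. Their joint spectral measure at the vector $1$ is a probability measure $\mu$ on $\sigma(a)\times\sigma(b)$ with
$$
\tau(A(a)B(b))=\int A(\theta)B(\phi)\,d\mu(\theta,\phi)
$$
for bounded Borel functions $A,B$. Thus $\|A(a)-B(b)\|_2^2=\int|A(\theta)-B(\phi)|^2d\mu$, and $\mu$ is concentrated on the diagonal only if $a=b$. If $e^{ib}=e^{ia}v$ and $A,B$ are real, taking imaginary parts gives
\begin{equation}\label{sine}
\tau\big((A(a)+B(b))\im v\big)=\int(A(\theta)+B(\phi))\sin(\phi-\theta)\,d\mu.
\end{equation}
\end{rem}

\begin{lem}\label{fold}
If $k$ is real, periodic and $1$-Lipschitz, then $\Phi_k(u)=e^{ik(\arg u)}$ does not increase the distance $d_2$.
\end{lem}
\begin{proof}
We have $|e^{ik(\theta)}-e^{ik(\phi)}|\le|e^{i\theta}-e^{i\phi}|$. By Remark \ref{joint},
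$$
\|\Phi_k(u)-\Phi_k(v)\|_2\le\|u-v\|_2\le d_2(u,v).
$$
Now put $u_j=ue^{i(j/n)\arg(u^*v)}$, $0\le j\le n$. Since $\Phi_k$ is norm continuous, $\max_j\|\Phi_k(u_j)-\Phi_k(u_{j+1})\|\to0$ as $n\to\infty$. By Lemma \ref{dist}, uniformly in $j$,
$$
d_2(\Phi_k(u_j),\Phi_k(u_{j+1}))\le(1+o(1))\|\Phi_k(u_j)-\Phi_k(u_{j+1})\|_2\le\frac{1+o(1)}n\,d_2(u,v).
$$
Add these inequalities and let $n\to\infty$.
\end{proof}

The critical exponent comes from the next lemma. Put $s_p=\pi/2$ if $p\ge\pi/2$, and $s_p=\sqrt{3(p-1)}<\pi/2$ otherwise.

\begin{lem}\label{scalar}
If $|\theta|\le s_p$ and $|\phi|\le\pi$, then
$$
|\phi|^p\ge|\theta|^p+p\,\psi(\theta)\sin(\phi-\theta).
$$
The inequality is strict if $|\theta|<s_p$ and $\phi\ne\theta$.
\end{lem}
\begin{proof}
We may assume $\theta>0$. Let $D(\phi)$ be the left side minus the right side, so $D(\theta)=0$. For $|\phi|>\theta$, the derivative $D'(\phi)=p(\psi(\phi)-\theta^{p-1}\cos(\phi-\theta))$ has the sign of $\phi$. For $0\le\phi\le\theta$,
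$$
D(-\phi)-D(\phi)=2p\,\theta^{p-1}\cos\theta\sin\phi\ge0,
$$
and this is positive if $\phi=\theta<\pi/2$. So it suffices to consider $\phi=s\theta$ with $0\le s<1$, where the claim reads
$$
\int_s^1t^{p-1}dt\le\frac{\sin(\theta(1-s))}\theta.
$$
The right side is strictly decreasing in $\theta$, so we only need the weak inequality for $\theta=s_p$.

If $p\ge\pi/2$, we can take $p=\pi/2$, since the left side decreases with $p$. The inequality becomes $1-\cos(\pi s/2)\le s^{\pi/2}$. It holds because $(1-\cos t)t^{-\pi/2}$ increases on $(0,\pi/2]$: its logarithmic derivative is $(t\cot(t/2)-\pi/2)/t$, and $t\cot(t/2)$ decreases to $\pi/2$ on this interval.

If $p<\pi/2$, concavity gives $t^{p-1}\le1-(p-1)(1-t)$. With $l=1-s$, the left side is then at most $l-\frac{p-1}2l^2\le l-\frac16s_p^2l^3\le\sin(s_pl)/s_p$.
\end{proof}

\begin{teo}\label{support}
Let $a\in\M_h$ with $\|a\|\le s_p$. For every $v\in\um$,
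$$
d_p(1,e^{ia}v)^p\ge\|a\|_p^p+p\,\tau(\psi(a)\im v).
$$
The inequality is strict if $\|a\|<s_p$ and $v\ne1$.
\end{teo}
\begin{proof}
Integrate Lemma \ref{scalar} against the joint distribution of $a$ and $b=\arg(e^{ia}v)$, and use (\ref{sine}). If $\|a\|<s_p$, equality forces this measure to be concentrated on the diagonal, so $a=b$ and $v=1$.
\end{proof}

\section{Rectifiable distance in $\OO$}\label{s4}

\subsection{Short curves and nearest points}

For $x'=u\cdot x$, let
$$
\Ss(x')=\{z\in\M_{sh}:e^z\cdot x=x',\ \|z\|_p=d(x,x')\}.
$$
If $z\in\Ss(x')$, then $\delta_z$ is short and $z$ is a minimal lifting, because $d(x,x')\le\|z-Q(z)\|_p$. Also $\|z\|\le\pi$, since otherwise $\|\arg e^z\|_p<\|z\|_p$. By (\ref{quot}), $e^z=um^*$, where $m$ is a point of $G$ nearest to $u$ for $d_p$. Conversely, each nearest point $m$ gives an element $i\arg(um^*)$ of $\Ss(x')$.

\begin{prop}\label{near}
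There is a short curve from $x$ to $x'=u\cdot x$ if and only if $u$ has a nearest point in $G$. There is exactly one if and only if $\Ss(x')$ is a singleton. This is the case if $u$ has a unique nearest point $m$ and $\|\arg(um^*)\|<\pi$.
\end{prop}
\begin{proof}
Distinct elements of $\Ss(x')$ give distinct curves, because a tangent vector has at most one minimal lifting. So it suffices to prove the following: if $\gamma$ is short from $x$ to $x'$, $D=d(x,x')>0$ and $0<t<1$, then $\gamma(t)=\delta_z(t)$ for some $z\in\Ss(x')$.

Write $\gamma(t)=w\cdot x$. Choose $g_n,g'_k\in G$ and $A_n,B_k\in\M_{sh}$ of uniform norm at most $\pi$ with
$$
w=g_ne^{A_n},\quad ug'_k=we^{B_k},\quad\|A_n\|_p\to tD,\quad\|B_k\|_p\to(1-t)D.
$$
Then $D\le d_p(g_n,ug_k')=d_p(e^{-A_n},e^{B_k})\le\|A_n+B_k\|_p$. By uniform convexity, $\|A_n/t-B_k/(1-t)\|_p\to0$ as $n,k\to\infty$. Hence $A_n\to tZ$ and $B_k\to(1-t)Z$ for some $Z\in\M_{sh}$ with $\|Z\|_p=D$. Since $G$ is closed, it contains $g=we^{-tZ}$ and $u^*we^{(1-t)Z}$. Take $z=gZg^*$.
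\end{proof}

The next proof adapts Stechkin's argument for nearest points in uniformly convex spaces \cite{ste}.

\begin{teo}\label{generic}
The points which are joined to $x$ by a short curve $\delta_z$ contain a dense $G_\delta$ subset of $(\OO,d)$.
\end{teo}
\begin{proof}
Put $G(u,\eta)=\{g\in G:d_p(u,g)<d_p(u,G)+\eta\}$. Let $W_n$ be the set of $u\in\um$ such that $G(u,\eta)$ has diameter less than $1/n$ for some $\eta>0$. It is open for $d_p$, contains $G$, and is invariant under right multiplication by $G$. For $u\in\bigcap W_n$, minimizing sequences are Cauchy, so $u$ has a nearest point. The quotient map is open, so by Baire's theorem it suffices to show that $W_n$ is dense.

Let $D=d_p(u,G)>0$ and $0<s<1$. Write $u=g_ke^{Z_k}$ with $g_k\in G$ and $\|Z_k\|_p\to D$, and let $u_k=ue^{-sZ_k}$. Then $d_p(u_k,G)\to(1-s)D$. For any choice of $g_k'\in G(u_k,1/k)$, write $u_k=g_k'e^{A_k}$ with $\|A_k\|_p\to(1-s)D$. As before, $D\le\|A_k+sZ_k\|_p$, whence $\|A_k-(1-s)Z_k\|_p\to0$ and $d_p(g_k,g_k')\to0$. Thus $u_k\in W_n$ for large $k$, while $d_p(u,u_k)\le s\|Z_k\|_p$.
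\end{proof}

For $\OO=\OO_\N$, existence can be deduced from uniqueness. Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $\N^\omega\subset\M^\omega$ be the tracial ultrapowers, and let $G^\omega$ be the isotropy group associated with $\N^\omega$.

\begin{lem}\label{ultra}
Every $u\in\um$ has a nearest point in $G^\omega$. If it has only one, this point belongs to $G$.
\end{lem}
\begin{proof}
Hermitian elements of $\N^\omega$ lift to hermitian sequences with the same norm bound. So the elements of $G^\omega$ are the classes of sequences in $G$. Since $|\arg|^p$ is continuous on the circle, $d_p(u,(g_n))=\lim_\omega d_p(u,g_n)$. Hence every minimizing sequence in $G$ represents a nearest point in $G^\omega$. If such a sequence is not Cauchy, two of its subsequences represent different points. If it is Cauchy, it converges in $G$.
\end{proof}

\subsection{The metric projection}

\begin{lem}\label{barrier}
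Let $a\in\M_h$ and $h\in\N_h$ with $\|h\|>c_p\|a-h\|$. There is $b\in\N_h$, commuting with $h$, such that $\tau(\psi(a)b)>0$ and $\|h-tb\|\le\|h\|$ for small $t>0$.
\end{lem}
\begin{proof}
Write $c=c_p$. After scaling and changing signs, $\|h\|=1\in\sigma(h)$. Then $\|a\|\le1+1/c$. We claim that
$$
\psi(s)\ge1-c|s-1|\qquad\text{for }s\ge-1-1/c.
$$
This is clear for $s\ge1$. On $[0,1]$ we have $s^{p-1}\ge s^c\ge1-c(1-s)$. On $[-1,0]$ we have $\psi\ge-1\ge1-c$. On $[-1-1/c,-1]$ we have $\psi\ge-(1+1/c)^c>-3\ge1-2c$.

Let $b\ne0$ be the spectral projection of $h$ for $(1-\epsilon,1]$, where $0<\epsilon<1$. Then $\|(a-1)b\|\le\|a-h\|+\epsilon$, so
$$
\tau(|a-1|b)\le\|(a-1)b\|_2\|b\|_2\le(\|a-h\|+\epsilon)\tau(b).
$$
Hence $\tau(\psi(a)b)\ge(1-c\|a-h\|-c\epsilon)\tau(b)$, which is positive for small $\epsilon$.
\end{proof}

\begin{teo}\label{Q}
In $\OO_\N$, the projection $Q$ maps $\M_{sh}$ into $\N_{sh}$, and
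$$
\|Q(z)\|\le\max\{2,p\}\,\|z\|.
$$
In particular, every tangent vector has a unique minimal lifting in $\M_{sh}$.
\end{teo}
\begin{proof}
Let $z=iw$ and $L>c_p\|w\|$. The set $\{h\in\N_h:\|h\|\le L\}$ is convex and closed in $L^p(\M)$, so $\|w+h\|_p$ attains its minimum there at some $h$. If $\|h\|=L$, Lemma \ref{barrier} with $a=w+h$ gives an admissible direction $-b$ with negative derivative, which is impossible. So $\|h\|<L$. By convexity, $h$ minimizes over all of $\N_h$, and hence over its closure. Thus $Q(z)=-ih$ and $\|Q(z)\|<L$.
\end{proof}

\section{Minimality of geodesics in $\OO$}\label{s5}

\subsection{The initial values problem}

Put
$$
r_p=\frac\pi2\quad\text{if }p\ge\frac\pi2,\qquad r_p=\max\Big\{\frac\pi6,\sqrt{3(p-1)}\Big\}\quad\text{if }1<p<\frac\pi2.
$$

\begin{teo}\label{ivp}
Let $X\in T_x\OO_\N$ and let $z\in\M_{sh}$ be its minimal lifting. If $\|z\|\le r_p$, then $\delta_z(t)=e^{tz}\cdot x$ has minimal length among all curves joining $x$ to $e^z\cdot x$, that is,
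$$
d(x,e^z\cdot x)=\|z\|_p.
$$
If $\|z\|<r_p$, it is the only short curve with these endpoints.
\end{teo}
\begin{proof}
Write $z=ia$ and $u=e^z$. By (\ref{quot}) and Proposition \ref{near}, it suffices to show that for $g\in G$,
\begin{equation}\label{goal}
d_p(1,ug)\ge\|a\|_p,\quad\text{strictly if }\|a\|<r_p\text{ and }g\ne1.
\end{equation}
Since $g-g^*\in\g$, (\ref{orth}) gives $\tau(\psi(a)\im g)=0$. So (\ref{goal}) follows from Theorem \ref{support} whenever $r_p=s_p$, in particular for all $p\ge\pi/2$.

It remains to treat $p<\pi/2$ and the radius $r=\pi/6$. Let $F$ be the even periodic $C^1$ function with $F(0)=0$ and
$$
F'(\phi)=\begin{cases}(\phi/r)^{p-1}&0\le\phi\le r,\\ 1&r\le\phi\le\pi/2,\\ \sin\phi&\pi/2\le\phi\le\pi.\end{cases}
$$
Then $pr^{p-1}F(\phi)\le|\phi|^p$ on $[-\pi,\pi]$, with equality on $[-r,r]$. Put $J(h)=\tau(F(\arg(ue^{ih})))$ for $h\in\N_h$, $\|h\|\le\pi$. It is enough to prove that $J(h)\ge J(0)$, strictly if $\|a\|<r$ and $h\ne0$.

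\smallskip
\textit{Step 1: the case $\|h\|\le\pi/3$.} Let $h_s=2\arctan(s\tan(h/2))$, $s\in[0,1]$. Then $h_0=0$, $h_1=h$ and $s\dot h_s=\sin h_s\in\N_h$. The element $b_s=\arg(ue^{ih_s})$ has norm at most $\pi/2$. Since $F'(a)$ is a multiple of $\psi(a)$, Lemma \ref{der}, (\ref{orth}) and (\ref{sine}) give
$$
s\frac d{ds}J(h_s)=\tau\big((F'(b_s)-F'(a))\sin h_s\big)=\int(F'(\phi)-F'(\theta))\sin(\phi-\theta)\,d\mu_s,
$$
where $\mu_s$ is the joint distribution of $a$ and $b_s$. The integrand is nonnegative, because $F'$ is nondecreasing on $[-\pi/2,\pi/2]$ and $|\phi-\theta|<\pi$. If $\|a\|<r$, it vanishes only on the diagonal, so the integral is positive for $h\ne0$ and $s>0$.

\smallskip
\textit{Step 2: truncation.} For general $h$ and $t\in[\pi/3,\pi]$, put $h^t=\max\{-t,\min\{h,t\}\}$. Then $h^\pi=h$, and $h^{\pi/3}\ne0$ if $h\ne0$. By Step 1 it suffices to show that $J(h)\ge J(h^{\pi/3})$. Let $w_t=ue^{ih^t}$, and let $e_t^\pm$ be the spectral projection of $\pm h$ for $(t,\infty)$. By Lemma \ref{der},
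$$
J(h)-J(h^{\pi/3})=\int_{\pi/3}^\pi\tau\big(F'(\arg w_t)(e_t^+-e_t^-)\big)\,dt.
$$
For $|\phi|\le\pi$ we have
\begin{equation}\label{minor}
F'(\phi)\ge\sin\phi-2(1-\cos(\phi-t)).
\end{equation}
Indeed, $F'(\phi)\ge\sin\phi$ outside $[-\pi/2,0]$. On that interval $\cos(\phi-t)\le1/2$, so the right side is at most $-1$.

Suppose $e=e_t^+\ne0$, and let $\nu$ be the distribution of $\arg w_t$ in the state $\tau(\cdot\,e)/\tau(e)$. Since $w_te=e^{it}ue$, the mean $\int e^{i\phi}d\nu$ lies in the convex hull of the arc $\{e^{is}:|s-t|\le r\}$. Therefore
$$
\int\sin\phi\,d\nu\ge\cos(|t-\pi/2|+r),\qquad\int\cos(\phi-t)\,d\nu\ge\cos r.
$$
By (\ref{minor}), $\int F'd\nu\ge\kappa(t):=\cos(|t-\pi/2|+\pi/6)-(2-\sqrt3)$. The same argument applies to $e_t^-$ and $-\arg w_t$. Hence
$$
J(h)-J(h^{\pi/3})\ge\int_{\pi/3}^\pi\kappa(t)n(t)\,dt,\qquad n(t)=\tau(e_t^++e_t^-).
$$
The function $n$ is nonincreasing, and $\kappa$ changes sign once, from positive to negative, at some $t_*$. So the last integral is at least
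$$
n(t_*)\int_{\pi/3}^\pi\kappa(t)\,dt=n(t_*)\Big(\sqrt3-1-\frac{2\pi}3(2-\sqrt3)\Big)\ge0.
$$
\end{proof}

\begin{rem}
With the radius $s_p$, the proof of (\ref{goal}) only uses that $g-g^*\in\g$ for all $g\in G$. So it also applies to bounded minimal liftings when $G$ is the unitary group of a real $*$-subalgebra, for instance an orthogonal or a compact symplectic group.
\end{rem}

\subsection{The fixed endpoints problem}

Let $U_\rho=\{e^w\cdot x:w\in\M_{sh},\ \|w\|<\rho\}$, an open neighborhood of $x$ in the manifold $\OO_\N$. Put $\rho_2=\pi/2$, and $\rho_p=1/(8c_p)$ for $p\ne2$.

The case $p=2$ rests on the following lemma. Its equation is a unitary analogue of the Karcher equation for positive operators \cite{ll}. The use of triangular matrices to prove uniqueness is borrowed from free function theory \cite{hkm}.

\begin{lem}\label{karcher}
Let $u\in\um$ with $\|\arg u\|<\pi/2$. There is at most one $m\in G$ such that $\|\arg m\|<\pi/2$ and $E(\log(um^*))=0$.
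\end{lem}
\begin{proof}
For such $m$, the spectrum of $w=um^{-1}$ omits $-1$. From $\log w=\int_0^1(w-1)((1-t)w+t)^{-1}dt$ we obtain
$$
\log(um^{-1})\,m=\int_0^1\frac{X_t(m)-m}t\,dt,\qquad X_t(m)=\big((1-t)m^{-1}+tu^{-1}\big)^{-1},
$$
where the integrand extends continuously to $t=0$. By the module property of $E$,
\begin{equation}\label{keq}
\int_0^1E(X_t(m)-m)\frac{dt}t=0.
\end{equation}
Suppose that $m_1\ne m_2$ are solutions. For $s\ge0$, consider the invertible element of $M_2(\M)$
$$
\mathbf m_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}m_1&0\\0&m_2\end{pmatrix}\begin{pmatrix}1&-s\\0&1\end{pmatrix}=\begin{pmatrix}m_1&s(m_2-m_1)\\0&m_2\end{pmatrix}.
$$
Conjugation by a scalar matrix fixes $\mathbf u=\diag(u,u)$ and commutes with the entrywise action of $E$. So $\mathbf m_s$ satisfies (\ref{keq}), with $\mathbf u$ in place of $u$.

The operator $\re\mathbf m_s$ is positive and invertible for $s=0$, and is not positive for large $s$. Fix $s$ such that $\mathbf m=\mathbf m_s$ has a positive, noninvertible real part. Since $\mathbf m=E(\mathbf m)+\diag(1-q,1-q)$, the element $E(\re\mathbf m)$ is not invertible in $M_2(\N)$. Choose a state $\varphi$ of $M_2(\N)$ which vanishes on it. Then $\varphi\circ E$ is a state of $M_2(\M)$, and (\ref{keq}) gives
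$$
\int_0^1\varphi\big(E(\re X_t(\mathbf m))\big)\frac{dt}t=0.
$$
However, $\re(T^{-1})=T^{-1}(\re T)(T^{-1})^*$ for any invertible $T$. Thus $\re(\mathbf m^{-1})\ge0$, and $\re(X_t(\mathbf m)^{-1})\ge t\cos\|\arg u\|$. By the same identity, $\re X_t(\mathbf m)$ is positive and invertible for $t>0$. So the integrand is strictly positive, a contradiction.
\end{proof}

\begin{teo}\label{bvp}
Every point of $U_{\rho_p}\subset\OO_\N$ is joined to $x$ by exactly one short curve of $\OO_\N$. This curve is $\delta_z$ for a minimal lifting $z\in\M_{sh}$.
\end{teo}
\begin{proof}
Write the point as $u\cdot x$ with $\rho=\|\arg u\|<\rho_p$. By Lemma \ref{ultra} and Proposition \ref{near}, it suffices to show that $u$ has only one nearest point $m$ in $G^\omega$, and that $\|\arg(um^*)\|<\pi$. We work in $\M^\omega$.

\smallskip
\textit{The case $p=2$.} If $m$ is a nearest point with $\|\arg m\|<\pi/2$, then $\|\arg(um^*)\|<\pi$ and $\log(um^*)$ is a minimal lifting. This means that $E(\log(um^*))=0$. By Lemma \ref{karcher}, there is at most one such $m$.

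We show that every nearest point is of this kind by folding the circle, in analogy with the reflection argument for means on a sphere. Let $k_0$ be the continuous periodic function which is the identity on $[-\rho,\rho]$ and is affine on $[\rho,2\pi-\rho]$. Its slope on the second interval is $-\rho/(\pi-\rho)>-1$. Let
$$
k_1=k_0+\epsilon\operatorname{dist}(\cdot,[-\rho,\rho]+2\pi\mathbb Z).
$$
For small $\epsilon>0$, both functions are $1$-Lipschitz with supremum norm less than $\pi/2$. The maps $\Phi_{k_j}$ fix $u$ and send $G^\omega$ into itself. If $m$ is any nearest point, then so are $\Phi_{k_0}(m)$ and $\Phi_{k_1}(m)$, by Lemma \ref{fold}. They coincide by the previous paragraph. Hence $(k_1-k_0)(\arg m)=0$, that is, $\|\arg m\|\le\rho$.

\smallskip
\textit{The case $p\ne2$.} Let $L=2/5$. The function $h\mapsto d_p(1,ue^{ih})$ attains its minimum on $\{h\in\N_h^\omega:\|h\|\le L\}$, at the class $h$ of a minimizing sequence in the corresponding ball of $\N_h$. Put $a=\arg(ue^{ih})$, so that $\|a\|\le L+\rho<1/2$. The exponential series gives
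$$
\|e^{ia}-e^{ih}-i(a-h)\|\le(e^{1/2}-1)\|a-h\|\le\tfrac23\|a-h\|.
$$
Hence $\|a-h\|\le3\|u-1\|\le3\rho<L/c_p$. For $b\in\N^\omega_h$, Lemma \ref{der} yields
$$
\frac d{dt}\,d_p(1,ue^{ih}e^{-itb})^p\Big|_{t=0}=-p\,\tau(\psi(a)b).
$$
If $\|h\|=L$, Lemma \ref{barrier} would contradict minimality. So $\|h\|<L$, and $\arg(e^{ih}e^{-itb})$ is admissible for every $b$ and small $|t|$. Thus the derivative vanishes for every $b$, and $ia$ is a minimal lifting. Since $\|a\|<1/2<r_p$, (\ref{goal}) shows that $e^{-ih}$ is the only nearest point in the whole of $G^\omega$.
\end{proof}

\begin{coro}
Let $\nu$ be a probability measure on $U(n)$ supported in $\{u:\|\arg u\|\le\rho\}$, with $\rho<\pi/2$. Then $m\mapsto\int d_2(u,m)^2d\nu(u)$ has a unique minimizer in $U(n)$, and it satisfies $\|\arg m\|\le\rho$.
\end{coro}
\begin{proof}
Apply the previous proof to $\N=1\otimes M_n\subset\M=L^\infty(\nu)\otimes M_n$.
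\end{proof}

The general theorem of Afsari \cite{afs} gives uniqueness in the smaller Riemannian balls $\mathrm{Tr}((\arg u)^2)^{1/2}\le\rho<\pi/2$.

\subsection{Examples}

\subsubsection{The radius $\pi/2$ and the exponent $\pi/2$}

Let
$$
\mathbf i=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad\mathbf j=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
For the diagonal subalgebra of $M_2$, the element $t\mathbf j$ is a minimal lifting and $e^{t\mathbf j}\cdot x=e^{(t-\pi)\mathbf j}\cdot x$. So $\delta_{t\mathbf j}$ is not short for $t>\pi/2$, and uniqueness in Theorem \ref{ivp} fails at $t=\pi/2$.

Now let $p<\pi/2$, $0<s<1$ and $K=-s\mathbf i+\sqrt{1-s^2}\,\mathbf j$, so that $K^2=-1$. Give the summands of $\M=M_2\oplus M_2$ the weights $s/(1+s)$ and $1/(1+s)$. Let $\N=\{v\oplus v:v\text{ diagonal}\}$ and $z=\frac\pi2(\mathbf i\oplus K)$. Since $|z|=\pi/2$ is scalar and $s\mathbf i+K$ has zero diagonal, $z$ is a minimal lifting. For $g=-(\mathbf i\oplus\mathbf i)$ we have $e^zg=1\oplus(-K\mathbf i)$, and $-K\mathbf i$ has eigenvalues $-s\pm i\sqrt{1-s^2}$. Therefore
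$$
\frac{d(x,e^z\cdot x)^p}{\|z\|_p^p}\le\frac{(1+\frac2\pi\arcsin s)^p}{1+s}=1+\Big(\frac{2p}\pi-1\Big)s+O(s^2),
$$
which is less than $1$ for small $s$. By continuity, $\delta_{tz}$ is not short for some $t<1$ either. Thus \textit{the radius $\pi/2$ is valid in Theorem \ref{ivp} if and only if $p\ge\pi/2$.}

\subsubsection{Points which are not joined by a short curve}

Let $\lambda\in\mathbb T$ not be a root of unity, and put
$$
\M=M_2(L^\infty(\mathbb T)),\quad\N=\{\diag(v(\zeta),v(\lambda\zeta)):v\in L^\infty(\mathbb T)\},\quad u=\begin{pmatrix}0&1\\-\bar\zeta&0\end{pmatrix}.
$$
Let $g\in G$ correspond to a unimodular function $v$, and let $f(\zeta)=\bar\zeta v(\zeta)v(\lambda\zeta)$ and $\alpha=|\arg f|$. The eigenvalues of $ug$ are $\pm i\sqrt f$. Hence
$$
d_p(1,ug)^p=\frac12\int_{\mathbb T}\Big[\Big(\frac{\pi+\alpha}2\Big)^p+\Big(\frac{\pi-\alpha}2\Big)^p\Big]\ge\Big(\frac\pi2\Big)^p,
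$$
with equality only if $f=1$. This never happens. Indeed, $f=1$ implies $v(\lambda^2\zeta)=\lambda v(\zeta)$, so $(\lambda^{2n}-\lambda)\hat v(n)=0$ for all $n$, and $v=0$.

On the other hand, $\alpha$ can be made uniformly small. Let $B$ be an arc so short that its return times under the rotation by $\lambda$ are at least $n$. The visits to $B$ cut each orbit into segments $\zeta_j=\lambda^j\zeta_0$, $0\le j\le k$, with $\zeta_0,\zeta_k\in B$ and $k\ge n$. On each segment define
$$
v(\zeta_0)=1,\qquad v(\zeta_{j+1})=e^{(-1)^ji\epsilon}\,\zeta_j\,\overline{v(\zeta_j)}.
$$
Then $v(\zeta_k)$ is $e^{\pm ik\epsilon}$ times a unimodular number independent of $\epsilon$. So we can choose $\epsilon=\epsilon(\zeta_0)$ measurably, with $|\epsilon|\le\pi/k$, such that $v(\zeta_k)=1$. This defines $v$ on $\mathbb T$, with $\alpha\le\pi/n$.

It follows that $d(x,u\cdot x)=\pi/2$, that $u$ has no nearest point, and that $u\cdot x\in U_\rho$ for every $\rho>\pi/2$. By Proposition \ref{near}, \textit{no short curve joins $x$ to $u\cdot x$, for any $1<p<\infty$.} In particular $\rho_2=\pi/2$ is optimal, and Theorem \ref{generic} cannot be extended to all points.

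\subsubsection{Fixed endpoints for $p\ne2$}

We show that for each $p\ne2$, a point of $U_{\pi/2}$ can be joined to $x$ by two short curves. Start with the diagonal subalgebra of $M_3$. Let $P$ be the projection with all entries $1/3$, and let
$$
a=\pm\big(2^{1/(p-1)}P-(1-P)\big).
$$
Then $\psi(a)=\pm(3P-1)$ has zero diagonal, so $ia$ is a minimal lifting. Since $p\ne2$, the sign can be chosen so that $a_{11}=\pm(2^{1/(p-1)}-2)/3>0$.

Put $\beta=\pi/2+\epsilon a_{11}/2$, $g_0=\diag(e^{i\beta},1,1)$ and $u=e^{i\epsilon a}g_0^*$. By first order perturbation theory, $u$ has one eigenvalue with argument $-\pi/2+\epsilon a_{11}/2+O(\epsilon^2)$, and the other two are close to $1$. Fix $\epsilon>0$ small. Then $\|\arg u\|<\pi/2$, and by (\ref{goal}), $g_0$ is the only diagonal unitary which minimizes $d_p(1,ug)$.

Now let $\M=M_3\oplus\mathbb C$, with weight $\eta$ on the last summand, and $\N=\{v\oplus v_{11}:v\text{ diagonal}\}$. Fix $0<\sigma<\beta-\pi/2$. For $|\theta-(\pi-\beta)|\le\sigma$, put $u_\theta=u\oplus e^{i\theta}$, so that $\|\arg u_\theta\|<\pi/2$. By compactness, if $\eta$ is small then for all these $\theta$ every minimizer $g\in G$ of $d_p(1,u_\theta g)$ satisfies $|\arg g_{11}-\beta|<\sigma$.

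Suppose that the minimizer $g_\theta$ were unique for each $\theta$. It would then depend continuously on $\theta$, and $\theta+\arg(g_\theta)_{11}$ would take the value $\pi$. For that $\theta$, the unitary $u_\theta g_\theta$ has the eigenvalue $-1$. So the right derivative of $t\mapsto d_p(1,u_\theta g_\theta e^{it})^p$ at $0$ is strictly less than the left derivative, which is impossible at a minimum. Hence some $u_\theta$ has two nearest points, and they give two short curves. Thus \textit{the radius $\pi/2$ is valid in Theorem \ref{bvp} if and only if $p=2$.}

\subsubsection{General exponential isotropy groups}\label{exgen}

Let $\M=\mathbb C^{n+1}$, where the first and last coordinates have weight $(1-\eta)/2$ each, and let
$$
G=\{(\lambda,\lambda^2,\lambda^4,\dots,\lambda^{2^n}):\lambda\in\mathbb T\}.
$$
This group is exponential, $\log g\in\g$ whenever $g\in G$ and $\|g-1\|<\sqrt2$, and $Q$ is uniformly bounded since the dimension is finite. Given $u=(u_0,\dots,u_n)\in\um$, choose $\lambda$ with $\lambda^{2^n}=u_n$ and $|\arg(\bar\lambda u_0)|\le2^{-n}\pi$. This shows that the diameter of $\OO$ is at most $\pi(2^{-np}+\eta)^{1/p}$.

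By (\ref{orth}), $z=it(1,0,\dots,0,-2^{-n/(p-1)})$ is a minimal lifting for $t>0$. It satisfies $\|z\|=t$ and $\|z\|_p^p\ge t^p(1-\eta)/2$. So for any $t>0$, the curve $\delta_z$ is not short if $n$ is large and $\eta$ is small. Therefore no positive radius gives minimality among all curves for the whole class of groups in \cite[Theorem 5.2]{acl}.

\end{document}
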